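\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{^{\intercal}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
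\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bnx}{\widetilde{\mathbf{x}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bSig}{\boldsymbol{\Sigma}}
\newcommand{\bOm}{\boldsymbol{\Omega}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}

\title{Identification of Peer Effects under\\ Arbitrarily Correlated Measurement Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
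\maketitle

\begin{abstract}
We give necessary and sufficient conditions for the linear-in-means model to be identified from first and second moments when the individual characteristic is mismeasured. No restriction on the covariance of the errors is needed. The covariance matrix of the true characteristics is symmetric, and on most networks this fact alone determines the endogenous peer effect and the ratio of the contextual to the individual effect. Any variation in mean characteristics then determines all parameters. With homoscedastic and uncorrelated errors, the identification condition is the one for error-free data, outside an exceptional class that we describe completely. These results strengthen both identification theorems of Bramoull\'e and Maes (2026) and answer their question about network-dependent errors. We also show that the entire distribution of the data identifies nothing more when it is normal, and we characterize local identification from the entire distribution for a large class of non-normal processes.
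\end{abstract}

\section{Introduction}
How much must a researcher know about measurement error in order to recover peer effects? Noise in an individual characteristic can produce sizable estimates where no peer effects exist \citep{moffitt,angrist}. The usual remedy is to instrument one noisy measurement with another, which requires their errors to be uncorrelated. In a network this requirement is hard to defend, since friends share teachers, interviewers, and reporting habits.

\citet{BM}, henceforth BM, prove two identification results for the linear-in-means model with interaction matrix $\bG$. Let $\bm$ and $\bC$ be the mean vector and the covariance matrix of the observed characteristic across network positions. If errors have conditional mean zero, the model is identified from conditional means if and only if $\one,\bm,\bG\bm,\bG^2\bm$ are linearly independent (their Theorem~1). If errors are also homoscedastic and uncorrelated, it is identified from conditional covariances if $\bI,\bG,\bG^2,\bC,\bG\bC,\bG^2\bC$ are linearly independent (their Theorem~2). The first result uses first moments only, and the second condition is only sufficient. BM conjecture that identification may survive when homoscedasticity and uncorrelatedness are relaxed, and ask what happens when the covariance of the errors depends on the network.

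This paper characterizes identification in both settings. Our first result leaves the covariance of the errors \emph{entirely unrestricted} (Theorem~\ref{thm:one}). Covariances between outcomes and observed characteristics do not involve the errors. Each candidate parameter value therefore implies a covariance matrix for the true characteristics, and a wrong value typically implies a matrix that is not symmetric. Identification turns on an observable rank $r_1\in\{0,1,2,3\}$. If $\bm$ is not constant, the model is identified when $r_1=3$, has at most one other solution, given by a formula, when $r_1=2$, and is not even locally identified when $r_1\le1$. If $\bm$ is constant and $r_1=3$, only the common scale of the individual and contextual effects is lost. The first condition of BM is a special case of $r_1=3$. Two settings in which they show that mean restrictions fail, the line with five nodes and sorting at the network level, can be identified under the same assumption on the errors.

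Our second result gives the exact condition under homoscedastic and uncorrelated errors (Theorem~\ref{thm:two}). Unless $\bm$ is constant \emph{and} $\bC$ is a polynomial in $\bG$, the model is identified if and only if $\bI,\bG,\bG^2$ are linearly independent. This is the condition of \citet{BDF} for data without measurement error. We also resolve the exceptional case.

Our third result asks whether anything is lost by using only two moments (Theorem~\ref{thm:three}). For normal data nothing is lost. For processes with a bounded positive density on a bounded product set, we give necessary and sufficient conditions for local identification from the entire distribution. With unrestricted error covariance they are those of Theorem~\ref{thm:one}. With homoscedastic and uncorrelated errors, one condition on third moments must be added. Some hypothesis on the distribution is unavoidable here, as we show by example (Proposition~\ref{prop:tails}).

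\paragraph{Related literature.}
We use the model and the assumptions of BM, and their device of comparing two parameter values through a quadratic polynomial in $\bG$, which goes back to \citet{BDF}. Earlier studies of mismeasured characteristics, such as \citet{moffitt} and \citet{AP}, concern interactions in groups. \citet{PN} correct the likelihood of a spatial autoregression using a known or separately estimated error covariance. \citet{GH} and \citet{SS} use other observations in a panel or in space as repeated measurements, which requires limits on the dependence between errors.

The closest ideas come from dynamic errors-in-variables models. \citet{AD} and \citet{anderson} show that, with noise of unknown spectrum, a transfer function is determined up to finitely many parameters, and sometimes up to one. They use the fact that a spectral density is real, which is the time-series analogue of our symmetry restriction. With white noise, \citet{AG} and \citet{BPP} find exceptional cases with two equivalent models, as we do. Those arguments rely on stationarity. Here $\bG$ is an arbitrary finite interaction matrix, which need not be diagonalizable or commute with any covariance matrix.

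Our bounds on the scale are of the type introduced by \citet{frisch}; see also \citet{KL}. When errors are fully independent of regressors, non-normality yields identification \citep{reiersol,benmoshe}. Theorem~\ref{thm:three} shows that this is no longer so under mean independence.

\paragraph{Outline of the paper.}
Section~\ref{sec:setup} defines the model and the identified set. Section~\ref{sec:id} states the three theorems. Section~\ref{sec:est} turns the symmetry restriction into a GMM estimator, and Section~\ref{sec:end} discusses what remains open. Appendix~\ref{app:proofs} contains the proofs, and Appendix~\ref{app:singular} covers the knife-edge parameter values set aside in the main text.

\section{Setup}\label{sec:setup}
\subsection{Linear-in-means model}
The data consist of i.i.d.\ networks $s=1,\dots,S$ of bounded size. Network $s$ has interaction matrix $\bG_s$, the row-normalized adjacency matrix of a directed graph without loops in which everyone has a peer. Outcomes $\by_s$, true characteristics $\bx_s$, and measurements $\bnx_s$ satisfy
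\[
\by_s=\alpha\one+\gamma\bx_s+\delta\bG_s\bx_s+\beta\bG_s\by_s+\be_s,\qquad \bnx_s=\bx_s+\bu_s,
\]
with $\E[\be_s\mid\bx_s,\bG_s,\bu_s]=\zero$. Only $(\by_s,\bnx_s,\bG_s)$ is observed, and all variables have finite second moments. The parameter space and the next two assumptions are those of BM:
\[
\bth=(\alpha,\beta,\gamma,\delta)\in\Theta:=\{|\beta|<1,\ \beta\gamma+\delta\ne0\}.
\]

\begin{assumption}\label{a:mean}
$\E[\bu_s\mid\bx_s,\bG_s,\be_s]=\zero$.
\end{assumption}
\begin{assumption}\label{a:white}
$\E[\bu_s\bu_s\T\mid\bx_s,\bG_s,\be_s]=\sigma_u^2\bI$ for an unknown constant $\sigma_u^2$.
\end{assumption}
Assumption~\ref{a:mean} is always imposed. Assumption~\ref{a:white} is imposed only where stated.

Let $\bG$ be the $N_0\times N_0$ block-diagonal matrix with one block for each network in the support. Conditioning on each network in turn, stack the means of $\bnx_s$ and $\by_s$ into vectors $\bm$ and $\bmu$. In the same way, form block-diagonal matrices $\bC,\bY,\bV,\bSig,\bOm$ from the variances of $\bnx_s,\by_s,\bx_s,\bu_s,\be_s$, and $\bR$ from the covariance of $\by_s$ with $\bnx_s$. A subscript $s$ denotes the block of one network. With $\bF:=(\bI-\beta\bG)^{-1}(\gamma\bI+\delta\bG)$, the model implies
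\begin{gather}
(\bI-\beta\bG)\bmu=\alpha\one+(\gamma\bI+\delta\bG)\bm,\label{eq:mean}\\
\bR=\bF\bV,\qquad \bC=\bV+\bSig,\qquad \bY=\bF\bV\bF\T+(\bI-\beta\bG)^{-1}\bOm(\bI-\beta\bG\T)^{-1}.\label{eq:cov}
\end{gather}
A vector is \emph{constant} if it is a multiple of $\one$. Thus $\bm$ is constant only if all positions in all networks have the same mean characteristic.

We consider processes with nondegenerate characteristics, $\bV\succ\zero$, and suppose that the true process has $\bSig,\bOm\succ\zero$. The latter condition serves only to show that our conditions are necessary. To shorten the statements, the main text also excludes finitely many values of $\gamma/\delta$.
\begin{assumption}\label{a:nonsing}
The matrix $\gamma\bI+\delta\bG$ is nonsingular at the true parameter value.
\end{assumption}
Appendix~\ref{app:singular} gives the necessary and sufficient conditions when Assumption~\ref{a:nonsing} fails.

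\subsection{Identified set}
The \emph{identified set} $\Theta_I$ contains every $\bth'\in\Theta$ for which some process, satisfying the assumptions imposed on the errors, generates the observed $(\bm,\bmu,\bC,\bR,\bY)$. We call $\bth$ \emph{identified} if $\Theta_I=\{\bth\}$, and \emph{locally identified} if it is an isolated point of $\Theta_I$. Primes mark objects associated with $\bth'$.

\begin{lemma}\label{lem:set}
Suppose that Assumption~\ref{a:mean} holds. A vector $\bth'\in\Theta$ belongs to $\Theta_I$ if and only if it satisfies \eqref{eq:mean} and there is a symmetric block-diagonal matrix $\bV'$ such that $\bR=\bF'\bV'$ and
\begin{equation}\label{eq:ineq}
\zero\prec\bV'\preceq\bC,\qquad \bF'\bV'{\bF'}\T\preceq\bY.
\end{equation}
If $\bSig$ is known to lie in a linear space $\mathcal L$, one must add that $\bC-\bV'\in\mathcal L$. Imposing Assumption~\ref{a:white} corresponds to $\mathcal L=\spn\{\bI\}$.
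\end{lemma}

\section{Identification}\label{sec:id}
\subsection{Mean and symmetry restrictions}
We start with no restriction on $\bSig$. Since $\bR=\bF\bV$ and $\bV$ is symmetric,
\begin{equation}\label{eq:sym}
(\bI-\beta\bG)\,\bR\,(\gamma\bI+\delta\bG)\T\quad\text{is symmetric.}
\end{equation}
This \emph{symmetry restriction} involves only parameters and observables, and it supplies one equation for each pair of positions in a network.

A single rank measures the information in \eqref{eq:mean} and \eqref{eq:sym} together. Let $\bL$ be the $(N_0-1)\times N_0$ matrix of successive differences, whose kernel consists of the constant vectors. Because $\bG\one=\one$, there is a unique matrix $\bG_d$ with $\bL\bG=\bG_d\bL$. Put $\bm_d:=\bL\bm$ and
\begin{gather*}
\bH:=\diag(\bG,\bG_d),\qquad \bW:=\diag(\bV,\bm_d\bm_d\T),\qquad \bK:=\bH\bW-\bW\bH\T,\\
r_1:=\dim\spn\{\bK,\ \bH\bK+\bK\bH\T,\ \bH\bK\bH\T\}.
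\end{gather*}
Although $\bV$ is latent, $r_1$ is observable. With $\bZ:=\diag(\bR,\bL\bmu\bm_d\T)$, it is the dimension of the span of the skew-symmetric parts of $\bZ$, $\bH\bZ$, $\bZ\bH\T$, $\bH\bZ\bH\T$ (Lemma~\ref{lem:S}).

When $r_1=2$, there is a nonzero vector $(c_0,c_1,c_2)$, unique up to scale, such that $c_0\bK+c_1(\bH\bK+\bK\bH\T)+c_2\bH\bK\bH\T=\zero$. If $\bm$ is not constant, define the \emph{twin} $\bth^\dagger$ by
\begin{equation}\label{eq:twin}
\beta^\dagger=\frac{c_2\gamma-c_1\delta}{c_0\delta-c_1\gamma},\qquad (\gamma^\dagger,\delta^\dagger)=\kappa\,(c_1+c_0\beta,\ c_2+c_1\beta),
\end{equation}
with $(\alpha^\dagger,\kappa)$ chosen to satisfy \eqref{eq:mean}. The twin is a well-defined element of $\Theta$ when $c_1^2\ne c_0c_2$, $|c_2\gamma-c_1\delta|<|c_0\delta-c_1\gamma|$, and $(c_1+c_0\beta)\bI+(c_2+c_1\beta)\bG$ is nonsingular. We call it \emph{feasible} if these three conditions hold and $\bV^\dagger:=(\bF^\dagger)^{-1}\bR$ satisfies \eqref{eq:ineq}.

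\begin{theorem}\label{thm:one}
Suppose that Assumptions~\ref{a:mean} and \ref{a:nonsing} hold. Then $\bth$ is identified if and only if $\bm$ is not constant and either $r_1=3$, or $r_1=2$ and the twin is infeasible or equal to $\bth$. Moreover:
\begin{enumerate}
\item[(i)] If $\bm$ is constant or $r_1\le1$, then $\bth$ is not locally identified.
\item[(ii)] If $\bm$ is not constant, $r_1=2$, and the twin is feasible, then $\Theta_I=\{\bth,\bth^\dagger\}$.
\item[(iii)] If $\bm$ is constant and $r_1=3$, then $\Theta_I$ consists of the vectors $(\alpha',\beta,\kappa\gamma,\kappa\delta)$, with $\alpha'$ given by \eqref{eq:mean}, such that
\[
\lambda_{\max}(\bC^{-1}\bV)\ \le\ \kappa\ \le\ 1/\lambda_{\max}(\bY^{-1}\bF\bV\bF\T).
\]
\end{enumerate}
\end{theorem}

The lower blocks of the three matrices that define $r_1$ are the pairwise exterior products of $\bm_d,\bG_d\bm_d,\bG_d^2\bm_d$. They are linearly independent exactly when $\one,\bm,\bG\bm,\bG^2\bm$ are. The condition in Theorem~1 of BM is thus the case in which the lower blocks alone have rank three.\footnote{The proof that $r_1=3$ and a nonconstant $\bmu$ imply identification uses neither Assumption~\ref{a:nonsing} nor positive definiteness. The same is true of the case $r_2=5$ in Theorem~\ref{thm:two}. Hence, given finite second moments, no case covered by BM is lost.} When the upper blocks have rank three, the means only have to fix the scale, and any difference between two entries of $\bm$ does so.

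To illustrate, let every network be a line with five nodes, and let $\bV=\bI$. There are only three distinct positions, so the condition of BM fails. The entries $(1,2),(1,3),(2,3)$ of the three upper blocks are
\[
(\tfrac12,0,0),\qquad(0,\tfrac14,0),\qquad(-\tfrac14,0,\tfrac18).
\]
Hence $r_1=3$, and $\bth$ is identified for every nonconstant $\bm$ and every $\bSig$. On a line with four nodes, with $\bV=\bI$ and $m_1=m_4\ne m_2=m_3$, one finds $r_1=2$ and $\bK+2\bH\bK\bH\T=\zero$. The twin then interchanges $\beta$ and $2\gamma/\delta$. It equals $\bth$ at $(\beta,\gamma,\delta)=(\frac12,1,4)$. By continuity it is feasible at all nearby values, and it differs from $\bth$ there when $\beta\ne2\gamma/\delta$. Two-point identified sets therefore occur on an open set of parameters.

A simpler sufficient condition uses centrality. For a strongly connected network, let $\bw$ be its stationary distribution, $\bw\T\bG_s=\bw\T$. If the network is undirected, $\bw$ is proportional to the degree vector $\mathbf d$.

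\begin{corollary}\label{cor:central}
Suppose that Assumptions~\ref{a:mean} and \ref{a:nonsing} hold. Suppose also that $r_1=3$, or that $\one,\bV_s\bw,\bG_s\bV_s\bw$ are linearly independent for some strongly connected network in the support. Then $\beta$ is identified, and $(\gamma,\delta)$ is identified up to a positive factor. If $\bSig$ is known to lie in a linear space $\mathcal L$, then $\bth$ is identified if and only if $\bm$ is not constant or $\bC\notin\mathcal L$.
\end{corollary}

With characteristics that are i.i.d.\ within a connected undirected network, the condition is that $\one,\mathbf d,\bG_s\mathbf d$ be linearly independent. In words, the average degree of one's friends is not an affine function of one's own degree. Different means in two networks of the support then complete identification, even if means do not vary within networks. So does knowledge of one pair of positions whose errors are uncorrelated while their characteristics are correlated. The space $\mathcal L$ may depend on the network in any way, so the corollary covers position-specific variances and arbitrary correlation up to a given network distance.

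We next show that identification is generic. Call two positions symmetric if an automorphism of their network maps one to the other. When labels carry no information, $(\bm,\bV)$ lies in the linear space of pairs that are invariant under all automorphisms. Let $\check\bG$ be the restriction of $\bG$ to the space $\mathcal E$ of vectors that take equal values at symmetric positions.

\begin{proposition}\label{prop:generic}
Suppose that Assumption~\ref{a:mean} holds and that $\bI,\check\bG,\check\bG^2$ are linearly independent. Then, for Lebesgue-almost every invariant pair $(\bm,\bV)$ with $\bV\succ\zero$, every $\bth\in\Theta$ is identified.
\end{proposition}

Three distinct eigenvalues of $\check\bG$ thus suffice, where Proposition~1 of BM requires four. Two do not suffice in general. On a star, the invariant skew-symmetric matrices form a space of dimension one and the lower block of $\bK$ vanishes, so $r_1\le1$.

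\subsection{Covariance restrictions}
We now impose Assumption~\ref{a:white}. Since $\bR=\bF(\bC-\sigma_u^2\bI)$, the variance $\sigma_u^2$ is identified whenever $\bth$ is. Define
\[
r_2:=\dim\spn\{\bV,\ \bG\bV,\ \bG^2\bV,\ \bI-\beta\bG,\ \bG(\bI-\beta\bG)\}.
\]
When $r_2=4$, there is a nontrivial relation $p^\circ(\bG)\bV=n^\circ(\bG)(\bI-\beta\bG)$, unique up to scale, where $p^\circ$ and $n^\circ$ are polynomials of degree at most two and one. The polynomial identity
\begin{equation}\label{eq:twin2}
(\gamma+\delta t)(1-\beta^\ddagger t)=\kappa\,n^\circ(t)(1-\beta t)+\tau\,p^\circ(t)
\end{equation}
is a system of three linear equations in $(\beta^\ddagger,\kappa,\tau)$. In the case where we use it, it has at most one solution. That solution defines a twin $\bth^\ddagger$ through $\gamma^\ddagger+\delta^\ddagger t=\kappa n^\circ(t)$ and \eqref{eq:mean}. We call this twin feasible if the solution exists, $\bth^\ddagger\in\Theta$, and $\bV^\ddagger:=\bV+(\tau/\kappa)\bI$ satisfies \eqref{eq:ineq}.

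\begin{theorem}\label{thm:two}
Suppose that Assumptions~\ref{a:mean}--\ref{a:nonsing} hold. If $\bI,\bG,\bG^2$ are linearly dependent, then $\bth$ is not locally identified. If they are linearly independent, then:
\begin{enumerate}
\item[(i)] If $\bm$ is not constant, or $\bC$ is not a polynomial in $\bG$, or $r_2=5$, then $\bth$ is identified.
\item[(ii)] If $\bm$ is constant and $r_2=4$, then $\Theta_I=\{\bth,\bth^\ddagger\}$ if the twin is feasible, and $\Theta_I=\{\bth\}$ otherwise.
\item[(iii)] If $\bm$ is constant and $r_2=3$, then $\bth$ is not locally identified.
\end{enumerate}
These cases are exhaustive. Under the same independence condition, $r_2=3$ if and only if either $(\bI-\beta\bG)\bV^{-1}\in\spn\{\bI,\bG\}$, or $\bC$ is a polynomial in $\bG$ and $\bI,\bG,\bG^2,\bG^3$ are linearly dependent.
\end{theorem}

The case $r_2=5$ is essentially due to BM: their six-matrix condition implies it, and it is the unaggregated form of the rank condition in their appendix on moment aggregation. The other two conditions in (i) are easy to check. For instance, $\bC$ is not a polynomial in $\bG$ if its row sums differ or if $\bC\bG\ne\bG\bC$.

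To illustrate, consider complete groups of two different sizes, the source of variation studied by \citet{lee}. Let $\bm$ be constant, and let characteristics have a group component, $\bV_s=v_0\bI+v_1\one\one\T$ with $v_0,v_1>0$. The six matrices of BM lie in a space of dimension four, so neither of their theorems gives identification. But $\bG$ has three distinct eigenvalues and the row sums of $\bC$ vary with group size. Hence $\bth$ is identified.

Case (ii) also occurs. Let $\bG$ be symmetric with at least four distinct eigenvalues, let $\bm$ be constant, and let $\bV=v(\bI+\rho\bG)$ with $\rho\notin\{0,-\beta\}$. Then $r_2=4$. For $\delta\neq0$, the twin keeps $\beta$ and $\delta$ and has $\gamma^\ddagger=\delta/\rho$ and $\bV^\ddagger=(v\rho/\delta)(\gamma\bI+\delta\bG)$. It interchanges the homophily coefficient $\rho$ and the relative contextual effect $\delta/\gamma$, and it is feasible when these are close.

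On sufficiently irregular networks only one exception remains.

\begin{corollary}\label{cor:irregular}
Suppose that Assumptions~\ref{a:mean}--\ref{a:nonsing} hold and that $\one,\bw,\bG_s\bw$ are linearly independent for some strongly connected network in the support. Then $\bth$ fails to be identified if and only if $\bm$ is constant and $\bC$ is a multiple of $\bI$.
\end{corollary}

The main part of Theorem~\ref{thm:two} survives heteroscedasticity, including on networks, such as groups, where the symmetry restriction may be uninformative.

\begin{proposition}\label{prop:hetero}
Suppose that Assumptions~\ref{a:mean} and \ref{a:nonsing} hold, that $\bSig$ is known to be diagonal, and that $\bI,\bG,\bG^2$ are linearly independent. Suppose that every connected component of every network is strongly connected, as is the case for undirected networks. If $\bth$ is not identified, then $\bm$ is constant and $\bV=g(\bG)\bD$ for some polynomial $g$ and some diagonal matrix $\bD$.
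\end{proposition}

\subsection{Restrictions from the entire distribution}
Let $\Theta_D\subseteq\Theta_I$ be the set of parameters compatible with the entire distribution of $(\by_s,\bnx_s,\bG_s)$. Our sufficient conditions apply to $\Theta_D$ directly. We now examine necessity.

Call the true process \emph{regular} if, given each network, $(\bx_s,\bnx_s,\by_s)$ has a Lebesgue density that is bounded above and away from zero on a product of three bounded open sets, and is zero elsewhere.\footnote{Regularity does not restrict the first two moments. Take $\bx_s$ uniform on an ellipsoid. Given $\bx_s$, draw $\bnx_s$ and $\by_s$ independently, each from a mixture of the uniform law on a large ball, with small weight, and the uniform law on an ellipsoid chosen to give the required conditional mean and variance.} For each position $l$ of a network, let $\bT_{sl}:=\E[(x_{sl}-m_{sl})(\bx_s-\bm_s)(\bx_s-\bm_s)\T\mid\bG_s]$, and consider the condition
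\begin{equation}\label{eq:third}
\bC_s\bT_{sl}=\bT_{sl}\bC_s\quad\text{for every network in the support and every position }l.
\end{equation}

\begin{theorem}\label{thm:three}
Suppose that Assumptions~\ref{a:mean} and \ref{a:nonsing} hold.
\begin{enumerate}
\item[(i)] If $(\bnx_s,\by_s)$ is normal given $\bG_s$, then $\Theta_D=\Theta_I$, whether or not Assumption~\ref{a:white} is imposed.
\item[(ii)] If the process is regular and $\bSig$ is unrestricted, then $\Theta_D$ and $\Theta_I$ coincide in a neighborhood of $\bth$.
\item[(iii)] If the process is regular and Assumption~\ref{a:white} is imposed, the same conclusion holds under \eqref{eq:third}. If \eqref{eq:third} fails, then $\Theta_D=\{\bth\}$ when $\bI,\bG,\bG^2$ are linearly independent, and $\bth$ is not isolated in $\Theta_D$ otherwise.
\end{enumerate}
\end{theorem}

For a normal or regular process with unrestricted errors, $\bth$ is therefore locally identified from the distribution of the data if and only if $\bm$ is not constant and $r_1\ge2$. This equivalence cannot hold for every process, because the tails may carry information.

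\begin{proposition}\label{prop:tails}
Suppose that Assumptions~\ref{a:mean} and \ref{a:nonsing} hold and that $\bI,\bG,\bG^2$ are linearly independent. Suppose that in the true process, given $\bG_s$, the vector $\bx_s$ is normal and $(\bu_s,\be_s)$ is bounded and independent of $\bx_s$. Then $\Theta_D=\{\bth\}$, even though competing processes need not share these properties.
\end{proposition}

\section{Estimation}\label{sec:est}
The symmetry restriction has an instrumental-variables form. Write $\boldsymbol\eta_s(\bth):=(\bI-\beta\bG_s)\by_s-\alpha\one-(\gamma\bI+\delta\bG_s)\bnx_s$ for the structural residual.

\begin{proposition}\label{prop:gmm}
Suppose that Assumption~\ref{a:mean} holds. For every skew-symmetric matrix $\bB_s$ that depends only on $\bG_s$,
\begin{equation}\label{eq:gmm}
\E[\boldsymbol\eta_s(\bth)\mid\bG_s]=\zero,\qquad \E\bigl[\boldsymbol\eta_s(\bth)\T\bB_s(\gamma\bI+\delta\bG_s)\bnx_s\mid\bG_s\bigr]=0.
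\end{equation}
Suppose further that Assumption~\ref{a:nonsing} holds, that $\bm$ is not constant, that $r_1=3$, and that fourth moments are finite. Stack these moments over the networks in the support and over a basis of skew-symmetric matrices. The resulting GMM estimator, with a positive definite weighting matrix and a compact parameter set in $\Theta$ that has $\bth$ in its interior, is consistent and asymptotically normal.
\end{proposition}

The instrument is valid because the error enters the second moment condition quadratically only through $\bv\T\bB_s\bv$ with $\bv=(\gamma\bI+\delta\bG_s)\bu_s$, and this expression is identically zero. When networks vary widely, one can average \eqref{eq:gmm} across networks with choices such as $\bB_s=\bG_s-\bG_s\T$. The averaged moments remain valid, but they may identify less than the full set.

\section{Concluding remarks}\label{sec:end}
Peer effects can typically be recovered without any knowledge of how measurement errors covary. Theorems~\ref{thm:one} and \ref{thm:two}, together with Appendix~\ref{app:singular}, decide identification from first and second moments for every network and every parameter value in $\Theta$, under each of the two error assumptions of BM.

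Some questions remain. For non-normal data the necessity part of Theorem~\ref{thm:three} is local, so it does not say when the shape of the distribution rules out a distant twin. For restrictions on $\bSig$ between the two extremes, our condition is exact only under the hypothesis of Corollary~\ref{cor:central}. Finally, we have not treated network fixed effects or finite-sample performance. The symmetry restriction is likely to be weak when $\bG\bV$ is nearly symmetric.

\clearpage
\appendix
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}
\numberwithin{equation}{section}
\begin{center}{\huge Appendix}\end{center}

\section{Proofs for results in the main text}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:set}}
Given the network, the conditional mean assumptions make $\bx_s,\bu_s,\be_s$ mutually uncorrelated. This gives \eqref{eq:mean} and \eqref{eq:cov} for any competing process, and hence necessity. For sufficiency, draw $\bx',\bu',\be'$ in each network as independent normal vectors with means $\bm,\zero,\zero$ and variances
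\[
\bV',\qquad \bC-\bV',\qquad(\bI-\beta'\bG)(\bY-\bF'\bV'{\bF'}\T)(\bI-\beta'\bG)\T.
\]
This process satisfies Assumption~\ref{a:mean} and reproduces $(\bm,\bmu,\bC,\bR,\bY)$. It satisfies Assumption~\ref{a:white} if $\bC-\bV'$ is a multiple of $\bI$. \qed

\subsection{Preliminary lemmas}
Let $\cP_k$ be the space of real polynomials in $t$ of degree at most $k$. Write
\[
a=\gamma+\delta t,\quad b=1-\beta t,\quad a'=\gamma'+\delta't,\quad b'=1-\beta't,
\]
and $P=ab'$, $Q=a'b$, $p=P-Q$. Every eigenvalue of $\bG_d$ is an eigenvalue of $\bG$ and has modulus at most one. Hence $b(\bH)$ is nonsingular, and so is $a(\bH)$ under Assumption~\ref{a:nonsing}.

\begin{lemma}\label{lem:poly}
(i) If $a\ell_1=b\ell_2$ with $\ell_1,\ell_2\in\cP_1$, then $(\ell_1,\ell_2)$ is a multiple of $(b,a)$. (ii) The map $(\beta',\gamma',\delta')\mapsto p$ is an affine bijection from $\mathbb R^3$ to $\cP_2$ that sends $(\beta,\gamma,\delta)$ to zero. (iii) If $Q=\kappa P$ with $\kappa\ne0$, then $b'=b$ and $a'=\kappa a$.
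\end{lemma}
\begin{proof}
Since $\beta\gamma+\delta\ne0$, the polynomials $a$ and $b$ span $\cP_1$. The map $(\ell_1,\ell_2)\mapsto a\ell_1-b\ell_2$ is therefore onto $\cP_2$, and its kernel has dimension one. This proves (i). We have $p=a(\beta-\beta')t-b(a'-a)$. By (i) and $b(0)=1$, this vanishes only if $\beta'=\beta$ and $a'=a$, which proves (ii). For (iii), apply (i) to $(\kappa b',a')$ and compare constant terms.
\end{proof}

By \eqref{eq:mean}, $b(\bG_d)\bL\bmu=a(\bG_d)\bm_d$. Thus $\bmu$ is constant if and only if $a(\bG_d)\bm_d=\zero$, which under Assumption~\ref{a:nonsing} means that $\bm$ is constant. Applying $b(\bG_d)\bL$ to \eqref{eq:mean} at $\bth'$ shows that $(\beta',\gamma',\delta')$ satisfies \eqref{eq:mean} for some $\alpha'$ if and only if
\begin{equation}\label{eq:M}
p(\bG_d)\bm_d=\zero.
\end{equation}
This $\alpha'$ is unique and continuous in the other parameters, so we do not mention it again. Next, $\bR=\bF'\bV'$ is equivalent to
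\begin{equation}\label{eq:R}
P(\bG)\bV=Q(\bG)\bV'.
\end{equation}
Under Assumption~\ref{a:nonsing}, $\bR$ is nonsingular, so \eqref{eq:R} forces $a'(\bG)$ to be nonsingular and $\bV'=(\bF')^{-1}\bR$. Finally, $\Theta$ is open and the inequalities \eqref{eq:ineq} are strict at the truth. \emph{Every solution of \eqref{eq:M} and \eqref{eq:R} close enough to $(\bth,\bV)$, with $\bV'$ symmetric and block-diagonal, therefore lies in $\Theta$ and satisfies \eqref{eq:ineq}.}

For $q_1,q_2\in\cP_2$, define the alternating bilinear map
\[
\cS(q_1,q_2):=q_1(\bH)\bW q_2(\bH)\T-q_2(\bH)\bW q_1(\bH)\T.
\]
Then $\cS(t,1)=\bK$, $\cS(t^2,1)=\bH\bK+\bK\bH\T$, and $\cS(t^2,t)=\bH\bK\bH\T$. Writing $P_j,Q_j$ for the coefficients of $t^j$, we obtain
\begin{equation}\label{eq:expand}
\cS(P,Q)=\omega_0\bK+\omega_1(\bH\bK+\bK\bH\T)+\omega_2\bH\bK\bH\T,
\end{equation}
where $\omega_0=P_1Q_0-P_0Q_1$, $\omega_1=P_2Q_0-P_0Q_2$, and $\omega_2=P_2Q_1-P_1Q_2$. This formula holds for any two elements of $\cP_2$. The vector $(\omega_2,-\omega_1,\omega_0)$ is the cross product of the coefficient vectors of $Q$ and $P$.

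\begin{lemma}\label{lem:S}
(i) If $\bth'\in\Theta_I$, then $\cS(P,Q)=\zero$.

(ii) Suppose that Assumption~\ref{a:nonsing} holds and that $\bm$ is not constant. Let $|\beta'|<1$, let $a^\circ\in\cP_1$ with $a^\circ(\bG)$ nonsingular, and suppose that $\cS(ab',a^\circ b)=\zero$. Then there is a unique $\kappa$ such that $a'=\kappa a^\circ$ satisfies \eqref{eq:M}. It is nonzero and continuous in $(\beta',a^\circ)$, and $(\bF')^{-1}\bR$ is symmetric.

(iii) The skew-symmetric parts of $\bZ,\bH\bZ,\bZ\bH\T,\bH\bZ\bH\T$ span a space of dimension $r_1$.
\end{lemma}
\begin{proof}
The upper block of $\cS(q_1,q_2)$ vanishes if and only if $q_1(\bG)\bV q_2(\bG)\T$ is symmetric. The lower block vanishes if and only if $q_1(\bG_d)\bm_d$ and $q_2(\bG_d)\bm_d$ are linearly dependent.

(i) By \eqref{eq:R}, $P(\bG)\bV Q(\bG)\T=Q(\bG)\bV'Q(\bG)\T$ is symmetric. By \eqref{eq:M}, $P(\bG_d)\bm_d=Q(\bG_d)\bm_d$.

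(ii) The vectors $(ab')(\bG_d)\bm_d$ and $(a^\circ b)(\bG_d)\bm_d$ are nonzero and dependent, and $\kappa$ is their ratio. The matrix $(\bF')^{-1}\bR=Q(\bG)^{-1}P(\bG)\bV$ is congruent to $P(\bG)\bV Q(\bG)\T$, which is symmetric.

(iii) Since $b(\bH)\bZ=a(\bH)\bW$, all $\ell_1,\ell_2\in\cP_1$ satisfy
\[
\cS(a\ell_1,\ell_2b)=b(\bH)\bigl[\ell_1(\bH)\bZ\ell_2(\bH)\T-\ell_2(\bH)\bZ\T\ell_1(\bH)\T\bigr]b(\bH)\T.
\]
The left side takes the values $\cS(a^2,ab)$, $\cS(a^2,b^2)$, and $\cS(ab,b^2)$. These span the same space as all values of $\cS$, because $a^2,ab,b^2$ is a basis of $\cP_2$.
\end{proof}

\begin{lemma}\label{lem:w}
Let $\bG_s$ be strongly connected, and let $\mathbf U$ be a symmetric matrix such that $\one,\mathbf U\bw,\bG_s\mathbf U\bw$ are linearly independent. Let $q_1,q_2\in\cP_2$ with $q_2(\bG_s)$ nonsingular. If $q_2(\bG_s)^{-1}q_1(\bG_s)\mathbf U$ is symmetric, then $q_1$ is a scalar multiple of $q_2$.
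\end{lemma}
\begin{proof}
Let $h=q_1/q_2$, and note that $q_2(1)\ne0$. By symmetry, $h(\bG_s)\mathbf U\bw=\mathbf Uh(\bG_s)\T\bw=h(1)\mathbf U\bw$. Write $q_1-h(1)q_2=(t-1)\ell$ with $\ell\in\cP_1$. Then $(\bG_s-\bI)\ell(\bG_s)\mathbf U\bw=\zero$. By strong connectivity, $\ell(\bG_s)\mathbf U\bw$ is constant. Hence $\ell=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}
\paragraph{Proportional alternatives.}
Let $\bth'\in\Theta$ be such that $P$ and $Q$ are linearly dependent. Both are nonzero, so Lemma~\ref{lem:poly} gives $\beta'=\beta$ and $a'=\kappa a$. Equation~\eqref{eq:M} becomes $(1-\kappa)a(\bG_d)\bm_d=\zero$. If $\bm$, and hence $\bmu$, is not constant, this forces $\bth'=\bth$. If $\bm$ is constant, it holds for every $\kappa$, and \eqref{eq:R} gives $\bV'=\bV/\kappa$. The inequalities \eqref{eq:ineq} then read $\kappa>0$, $\bV\preceq\kappa\bC$, and $\kappa\bF\bV\bF\T\preceq\bY$. They define the interval in (iii), which has $1$ in its interior. In particular, $\bth$ is not locally identified when $\bm$ is constant.

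\paragraph{Rank three.}
If $r_1=3$ and $\bth'\in\Theta_I$, Lemma~\ref{lem:S} and \eqref{eq:expand} give $\omega_0=\omega_1=\omega_2=0$. So $P$ and $Q$ are dependent. The previous paragraph proves (iii), and proves identification when $\bm$ is not constant. From now on, suppose that $\bm$ is not constant.

\paragraph{Rank two.}
Define the linear form $\Lambda(q_0+q_1t+q_2t^2):=c_2q_0-c_1q_1+c_0q_2$. By \eqref{eq:expand}, $\cS$ vanishes on a pair of polynomials if and only if their cross product is a multiple of $(c_2,-c_1,c_0)$. This happens if and only if the two polynomials are dependent or both lie in $\ker\Lambda$.

The numbers $\Lambda(a)=c_2\gamma-c_1\delta$ and $\Lambda(ta)=c_0\delta-c_1\gamma$ are not both zero. Otherwise $\zero=\cS(ta,a)=a(\bH)\bK a(\bH)\T$, so $\bK=\zero$ and $r_1=0$. For the same reason, $\Lambda(b)=c_2+c_1\beta$ and $\Lambda(tb)=-(c_1+c_0\beta)$ are not both zero.

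Let $\bth'\in\Theta_I$ differ from $\bth$. Then $P$ and $Q$ are independent, so
\[
\Lambda(a)-\beta'\Lambda(ta)=0,\qquad\gamma'\Lambda(b)+\delta'\Lambda(tb)=0.
\]
These equations are equivalent to \eqref{eq:twin} for some $\kappa$. Expanding gives
\[
\beta^\dagger\gamma^\dagger+\delta^\dagger=\kappa\,\frac{(c_0c_2-c_1^2)(\beta\gamma+\delta)}{c_0\delta-c_1\gamma}.
\]
Since $\bth'\in\Theta$ and $a'(\bG)$ is nonsingular, the three conditions stated after \eqref{eq:twin} hold. By Lemma~\ref{lem:S}(ii), $\kappa$ is unique. Hence $\bth'=\bth^\dagger$, and the twin is feasible by Lemma~\ref{lem:set}.

Conversely, suppose that the three conditions hold, and let $a^\circ=(c_1+c_0\beta)+(c_2+c_1\beta)t$. Both $ab^\dagger$ and $a^\circ b$ lie in $\ker\Lambda$, so Lemma~\ref{lem:S}(ii) applies. With the last display, it shows that $\bth^\dagger$ is a well-defined element of $\Theta$ and that $\bV^\dagger$ is symmetric. If the twin is feasible, then $\bth^\dagger\in\Theta_I$ by Lemma~\ref{lem:set}. This settles the case $r_1=2$.

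\paragraph{Rank at most one.}
All values of $\cS$ are multiples of one matrix $\bK^*$. Hence $\cS(a\ell_1,\ell_2b)=\varphi(\ell_1,\ell_2)\bK^*$ for a real bilinear form $\varphi$ on $\cP_1\times\cP_1$ with $\varphi(b,a)=0$; take $\varphi=0$ if $r_1=0$. If $\varphi(b,\cdot)$ vanishes identically, take $b'=b$ and any $a^\circ$ near $a$ that is not proportional to $a$. Otherwise, choose $\ell$ with $\varphi(b,\ell)\ne0$, take any $\beta'\ne\beta$ near $\beta$, and set
\[
a^\circ=a-\frac{\varphi(b',a)}{\varphi(b',\ell)}\,\ell.
\]
In both cases $\cS(ab',a^\circ b)=\zero$. Lemma~\ref{lem:S}(ii) gives solutions $\bth'\ne\bth$ of \eqref{eq:M} and \eqref{eq:R}, with $\bV'$ symmetric, arbitrarily close to $(\bth,\bV)$. So $\bth$ is not locally identified. \qed

\subsection{Proof of Corollary~\ref{cor:central}}
Let $\bth'\in\Theta_I$. Then $P$ and $Q$ are dependent. If $r_1=3$ this was shown above, and otherwise it follows from Lemma~\ref{lem:w} applied to $\bV'_s=Q(\bG_s)^{-1}P(\bG_s)\bV_s$. Hence $\beta'=\beta$, $a'=\kappa a$, and $\bV'=\bV/\kappa$ with $\kappa>0$. For $\kappa\ne1$, \eqref{eq:M} holds if and only if $\bm$ is constant. Also for $\kappa\ne1$, the matrix $\bC-\bV'=\bSig/\kappa+(1-1/\kappa)\bC$ lies in $\mathcal L$ if and only if $\bC$ does. The inequalities \eqref{eq:ineq} hold for $\kappa$ near $1$, so Lemma~\ref{lem:set} gives the result. \qed

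\subsection{Proof of Proposition~\ref{prop:generic}}
Suppose that $r_1=3$ and that $\bm_d,\bG_d\bm_d$ are independent. Then $a(\bG_d)\bm_d\ne\zero$ for every $\bth\in\Theta$, and the first two paragraphs of the proof of Theorem~\ref{thm:one} give identification without Assumption~\ref{a:nonsing}. Each of these two properties holds as soon as a suitable minor, which is a polynomial in $(\bm,\bV)$, is nonzero. It therefore suffices to find, for each property, one invariant pair at which it holds. The matrix $\bV$ in that pair need not be positive definite.

Every linear map has a vector whose minimal polynomial is that of the map. So there is $\bv\in\mathcal E$ with $\bv,\bG\bv,\bG^2\bv$ independent. The second property holds at $\bm=\bv$: if $\ell(\bG)\bv$ is constant for $\ell\in\cP_1$, then $(\bG-\bI)\ell(\bG)\bv=\zero$ and $\ell=0$.

If the support has one network, take $\bV=\bv\bv\T$. The three upper blocks are the pairwise exterior products of $\bv,\bG\bv,\bG^2\bv$, so $r_1=3$. If it has several networks, suppose that $q\in\cP_2$ and that $q(\bG)$ maps $\mathcal E$ into the constant vectors. Applying $q(\bG)$ to the indicator of one network gives $q(1)=0$. Premultiplying by a stationary distribution of $\bG$ then shows that all these constant vectors are zero. So $q(\check\bG)=\zero$ and $q=0$. The minimal polynomial of $\bG_d$ on $\bL\mathcal E$ thus has degree at least three. Some $\bm\in\mathcal E$ therefore makes $\bm_d,\bG_d\bm_d,\bG_d^2\bm_d$ independent, and again $r_1=3$. \qed

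\subsection{Proof of Theorem~\ref{thm:two}}
\paragraph{Dependent powers.}
Let $q\in\cP_2$ be nonzero with $q(\bG)=\zero$. By Lemma~\ref{lem:poly}(ii), for small $\varepsilon\ne0$ there is $(\beta',\gamma',\delta')$ near the truth, and different from it, with $p=\varepsilon q$. Then $\bF'=\bF$. Keep $\bx$ and $\bu$, and set $\alpha'=\alpha(1-\beta')/(1-\beta)$ and $\be'=b'(\bG)b(\bG)^{-1}\be$. This process satisfies the assumptions and generates the same data. The argument does not use Assumption~\ref{a:nonsing}.

Now let $\bI,\bG,\bG^2$ be independent. Since $\bV$ is nonsingular, $r_2\ge3$. By Lemma~\ref{lem:set}, any alternative has $\bV'=\bV+\Delta\bI$ for a scalar $\Delta$, and \eqref{eq:R} becomes
\begin{equation}\label{eq:white}
p(\bG)\bV=\Delta\,a'(\bG)b(\bG).
\end{equation}
If $\Delta=0$, then $p(\bG)=\zero$, so $p=0$ and $\bth'=\bth$.

\paragraph{Part (i).}
Let $\bth'\in\Theta_I$ differ from $\bth$, so that $\Delta\ne0$. The right side of \eqref{eq:white} is nonsingular. Hence so are $p(\bG)$ and $p(\bG_d)$, and \eqref{eq:M} shows that $\bm$ is constant. The inverse of $p(\bG)$ is a polynomial in $\bG$, so $\bV=\Delta\,p(\bG)^{-1}Q(\bG)$ and $\bC=\bV+\sigma_u^2\bI$ are polynomials in $\bG$. Since $p\neq0$, \eqref{eq:white} also gives $r_2\le4$.

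\paragraph{Part (ii).}
Here \eqref{eq:M} holds trivially. We have $n^\circ\ne0$, because $\bV,\bG\bV,\bG^2\bV$ are independent. For $\Delta\ne0$, \eqref{eq:white} holds if and only if $(p,\Delta a')=\tau(p^\circ,n^\circ)$ for some $\tau$. With $\kappa=\tau/\Delta$, this says that $a'=\kappa n^\circ$ and $ab'=\kappa n^\circ b+\tau p^\circ$, which is \eqref{eq:twin2}. Conversely, any solution of \eqref{eq:twin2} with $\kappa\ne0$ satisfies \eqref{eq:white} with $\Delta=\tau/\kappa$. By Lemma~\ref{lem:set}, it remains to show that \eqref{eq:twin2} has at most one solution.

The system reads $a=\beta^\ddagger ta+\kappa n^\circ b+\tau p^\circ$. If it had two solutions, $\spn\{ta,n^\circ b,p^\circ\}$ would have dimension at most two and contain $a$ and $ta$. It would then equal $a\cP_1$. By Lemma~\ref{lem:poly}(i), $n^\circ=\lambda a$ with $\lambda\ne0$, and $p^\circ=a\ell$ with $\ell\in\cP_1$. Cancelling $a(\bG)$ gives $\lambda b(\bG)=\ell(\bG)\bV$, and hence $\lambda\bG b(\bG)=\bG\ell(\bG)\bV$. Then $r_2=3$, a contradiction.

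\paragraph{Part (iii).}
If $r_2=3$, there are $p_0,p_1\in\cP_2$ with $b(\bG)=p_0(\bG)\bV$ and $\bG b(\bG)=p_1(\bG)\bV$. Then \eqref{eq:white} holds whenever
\[
ab'-a'b=\Delta(\gamma'p_0+\delta'p_1).
\]
This is a system of three linear equations in $(\beta',\gamma',\delta')$, and it is nonsingular at $\Delta=0$ by Lemma~\ref{lem:poly}(ii). For small $\Delta\ne0$ it has a solution, which tends to the truth as $\Delta\to0$. The solution differs from the truth because \eqref{eq:white} implies $p\ne0$. Since $\bm$ is constant, $\bth$ is not locally identified.

\paragraph{The condition $r_2=3$.}
Let $\mathbf X:=b(\bG)\bV^{-1}$. Then $r_2=3$ if and only if $\mathbf X=p_0(\bG)$ and $\bG\mathbf X=p_1(\bG)$ for some $p_0,p_1\in\cP_2$. Each of the two stated conditions implies this. Conversely, if $p_0\in\cP_1$, the first condition holds. If $p_0$ has degree two, then $tp_0-p_1$ is a cubic that annihilates $\bG$, and $\bV=\mathbf X^{-1}b(\bG)$ is a polynomial in $\bG$. So the second condition holds. \qed

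\subsection{Proof of Corollary~\ref{cor:irregular}}
If $q\in\cP_2$ and $q(\bG)=\zero$, Lemma~\ref{lem:w} with $\mathbf U=\bI$, $q_1=q$, and $q_2=1$ shows that $q$ is a constant, hence zero. So $\bI,\bG,\bG^2$ are independent. If $\bth$ is not identified, the proof of Theorem~\ref{thm:two}(i) shows that $\bm$ is constant and $\bV=\Delta\,p(\bG)^{-1}Q(\bG)$. This matrix is symmetric, so Lemma~\ref{lem:w} with $\mathbf U=\bI$ makes $Q$ a multiple of $p$. Thus $\bV$ and $\bC$ are multiples of $\bI$. The converse follows from Theorem~\ref{thm:two}(iii). \qed

\subsection{Proof of Proposition~\ref{prop:hetero}}
Let $\bth'\in\Theta_I$ differ from $\bth$. Then $\bD:=\bV'-\bV$ is diagonal, and \eqref{eq:R} gives $h(\bG)=\bD\bV^{-1}$ with $h=p/Q$. Since $p\ne0$, we have $\bD\ne\zero$. The range of $h(\bG)$ consists of the vectors supported on $J:=\{j:D_{jj}\ne0\}$, and it is invariant under $\bG$. So $j\in J$ and $G_{ij}>0$ imply $i\in J$. By strong connectivity, $J$ is a union of components.

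The matrix $h(\bG)$ is block-diagonal across components. Its blocks are nonsingular on $J$ and zero elsewhere. Every block has the eigenvalue $h(1)$, and $J$ is not empty, so no block is zero. Hence $h(\bG)$ is nonsingular. Then \eqref{eq:M} shows that $\bm$ is constant, and $\bV=h(\bG)^{-1}\bD$, where $h(\bG)^{-1}$ is a polynomial in $\bG$. \qed

\subsection{Proof of Theorem~\ref{thm:three}}
Part (i) follows from the normal process constructed in the proof of Lemma~\ref{lem:set}.

\paragraph{Reformulation.}
Fix $\bth'\in\Theta_I$ and one network, and drop the subscript $s$. Center all variables at their means, and put
\[
\bz:=(\bF')^{-1}\by,\qquad\bM:=(\bF')^{-1}\bF=\bV'\bV^{-1}.
\]
Let $k=2$ if Assumption~\ref{a:white} is imposed and $k=1$ otherwise. Let $\cQ$ be the space of polynomials in $\bnx$ of degree at most $k$. For $q\in\cQ$, let $\nabla^2q$ be its Laplacian, which is a constant, and put $q^*(\bx):=q(\bx)+\frac12(\sigma_u')^2\nabla^2q$. When $k=1$, all terms that contain $\nabla^2q$ are zero.

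Conditioning on $(\bx,\be')$ is the same as conditioning on $(\bx,\bz)$, and conditioning on $(\bx,\bu')$ is the same as conditioning on $(\bx,\bnx)$. So $\bth'\in\Theta_D$ if and only if, in each network, some law $\pi'$ of $(\bx,\bnx,\bz)$ has the observed $(\bnx,\bz)$-marginal and satisfies
\begin{equation}\label{eq:law}
\E'[q(\bnx)\mid\bx,\bz]=q^*(\bx)\ \text{ for all }q\in\cQ,\qquad \E'[\bz\mid\bx,\bnx]=\bx.
\end{equation}
The true law $\pi$ satisfies the first condition with $\sigma_u$ in place of $\sigma_u'$, and has $\E[\bz\mid\bx,\bnx]=\bM\bx$.

\paragraph{Third moments.}
Let $k=2$, so that $\bM=\bI+\Delta\bV^{-1}$ with $\Delta=\sigma_u^2-(\sigma_u')^2$. Under the true law,
\[
\E[z_i\widetilde x_j\widetilde x_l]=\E[z_ix_jx_l]=(\bM\bT_l)_{ij}=:T'_{ijl}.
\]
The array $T'$ is symmetric in $(j,l)$. It is fully symmetric if and only if $\Delta=0$ or every $\bV^{-1}\bT_l$ is symmetric. The latter means that $\bV$, or equivalently $\bC$, commutes with every $\bT_l$.

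If $\bth'\in\Theta_D$, then $\bx=\E'[\bnx\mid\bx,\bz]$ is bounded under $\pi'$, and \eqref{eq:law} gives $T'_{ijl}=\E'[x_ix_jx_l]$, which is fully symmetric. If \eqref{eq:third} fails, it follows that $\Delta=0$. The last sentence of (iii) now follows from the first two paragraphs of the proof of Theorem~\ref{thm:two}.

It remains to construct $\pi'$ for $\bth'\in\Theta_I$ near $\bth$, when $k=1$, or when $k=2$ and $T'$ is fully symmetric.

\paragraph{Construction.}
Let $\pi_x,\pi_{\widetilde x},\pi_z$ be the marginals of $\pi$, and let $f$ be the density of $\pi$ with respect to their product. By regularity, $f$ is bounded above and away from zero, with bounds that do not depend on $\bth'$. A density $g$ with respect to this product satisfies \eqref{eq:law} if and only if, almost everywhere,
\[
\text{(a)}\ \int[q(\bnx)-q^*(\bx)]\,g\,d\pi_{\widetilde x}=0\ \text{ for all }q\in\cQ,\qquad
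\text{(b)}\ \int(\bz-\bx)\,g\,d\pi_z=\zero.
\]
Both conditions are linear in $g$. Let $\{q_\nu\}$ be an orthonormal basis of $\cQ$ in $L^2(\pi_{\widetilde x})$, let $\bPsi$ be the variance of $\bz$, and define
\[
\phi:=\sum_\nu q_\nu(\bnx)q_\nu^*(\bx),\qquad
\zeta:=-\frac\Delta2\sum_\nu q_\nu(\bnx)\nabla^2q_\nu,\qquad
\chi:=1+\bz\T\bPsi^{-1}\bx.
\]
For $q\in\cQ$ we have $\int q\phi\,d\pi_{\widetilde x}=q^*(\bx)$ and $\int q\zeta\,d\pi_{\widetilde x}=-\frac\Delta2\nabla^2q$. In particular, $\phi$ integrates to one and satisfies (a), and $\zeta$ integrates to zero. Likewise, $\chi$ integrates to one against $\pi_z$ and satisfies (b). We modify $f$ in four steps.

\emph{Step 1.} Let $f_1:=f+\zeta\int f\,d\pi_{\widetilde x}$. For $g=f$, the integral in (a) equals $\frac\Delta2\nabla^2q\int f\,d\pi_{\widetilde x}$. The added term cancels this, so $f_1$ satisfies (a). So does $\bar f_1:=\int f_1\,d\pi_z$. Both terms of $f_1$ are orthogonal to $\bz-\bM\bx$ under $\pi_z$, so $\int(\bz-\bx)f_1\,d\pi_z=(\bM-\bI)\bx\,\bar f_1$.

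\emph{Step 2.} Let $f_2:=f_1+\bar f_1\,\bz\T\bPsi^{-1}(\bI-\bM)\bx$. The added term satisfies (a) and contributes $(\bI-\bM)\bx\,\bar f_1$ to the integral in (b). So $f_2$ satisfies (a) and (b). With $\boldsymbol\xi(\bnx):=\int\bx\bar f_1\,d\pi_x=\E[\bx\mid\bnx]$, we have
\[
\int(f_2-f)\,d\pi_x=\zeta+\bz\T\bPsi^{-1}(\bI-\bM)\boldsymbol\xi(\bnx).
\]

\emph{Step 3.} Let $\boldsymbol\xi^\perp$ be the residual from projecting each entry of $\boldsymbol\xi$ on $\cQ$ in $L^2(\pi_{\widetilde x})$, and let
\[
f_3:=f_2-\chi\,\bx\T\bV^{-1}(\bI-\bM)\boldsymbol\xi^\perp(\bnx).
\]
The added term satisfies (a) because $\boldsymbol\xi^\perp$ is orthogonal to $\cQ$, and (b) because $\chi$ does. Its integral against $\pi_x$ is $-\bz\T\bPsi^{-1}(\bI-\bM)\boldsymbol\xi^\perp$. Hence $\int(f_3-f)\,d\pi_x$ lies in the space
\[
\mathcal F:=\spn\{q(\bnx),\ q(\bnx)z_i:\ q\in\cQ,\ i\text{ a position}\}.
\]
Each term added so far integrates to zero over $(\bnx,\bz)$. The $\bx$-marginal is therefore still $\pi_x$.

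\emph{Step 4.} Let $\psi(\bx)$ be the polynomial of degree at most $k+1$ such that $(1+\psi)\pi_x$ has mass one, mean zero, second moments $\bV'$, and, if $k=2$, third moments $T'$. It exists and is unique, because $\bV'$ and $T'$ are symmetric and the Gram matrix of the monomials under $\pi_x$ is nonsingular. Let $f_4:=f_3+\psi\phi\chi$. Then $f_4$ satisfies (a) and (b), its $\bx$-marginal is $(1+\psi)\pi_x$, and $\int(f_4-f)\,d\pi_x\in\mathcal F$.

\paragraph{Verification.}
As $\bth'\to\bth$, we have $\bM\to\bI$, $\Delta\to0$, and $\psi\to0$. All variables are bounded, so $f_4-f\to0$ uniformly. For $\bth'$ near $\bth$, $f_4$ is therefore the density of a probability law $\pi'$ that satisfies \eqref{eq:law}.

By \eqref{eq:law}, $\E'[q(\bnx)]=\E'[q^*(\bx)]$ and $\E'[q(\bnx)\bz]=\E'[q^*(\bx)\bx]$. Under $\pi'$, the vectors $\bnx$ and $\bz$ thus have mean zero, and $\E'[\bz\bnx\T]=\bV'=\bM\bV$. If $k=2$, we also have $\E'[\bnx\bnx\T]=\bV'+(\sigma_u')^2\bI=\bC$ and $\E'[z_i\widetilde x_j\widetilde x_l]=T'_{ijl}$. These are the values under $\pi$. So $\int(f_4-f)\,d\pi_x$ is orthogonal to $\mathcal F$ in $L^2(\pi_{\widetilde x}\otimes\pi_z)$. It also belongs to $\mathcal F$, and hence is zero. The laws $\pi'$ and $\pi$ therefore have the same $(\bnx,\bz)$-marginal. The support contains finitely many networks, so one neighborhood of $\bth$ works for all of them. \qed

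\subsection{Proof of Proposition~\ref{prop:tails}}
Let $\bth'\in\Theta_D$, and use the notation of the previous proof with $k=1$. The vectors $\bnx$ and $\bz$ have all exponential moments. By Jensen's inequality, so does $\bx$ under $\pi'$. For any vector $\bv$ and any $\tau>0$, \eqref{eq:law} gives
\[
\E\bigl[\bv\T(\bnx-\bz)e^{\tau\bv\T\bnx}\bigr]=\E'\bigl[\bv\T(\bnx-\bx)\bigl(e^{\tau\bv\T\bnx}-e^{\tau\bv\T\bx}\bigr)\bigr]\ge0.
\]
The same holds with $\bnx$ and $\bz$ interchanged. Under the true law, $\bnx-\bx$ and $\bz-\bM\bx$ are bounded and independent of the normal vector $\bx$. Dividing the two inequalities by $\E[e^{\tau\bv\T\bnx}]$ and $\E[e^{\tau\bv\T\bz}]$ therefore gives
\[
\tau\,\bv\T(\bI-\bM)\bV\bv+O(1)\ge0,\qquad\tau\,\bv\T(\bM-\bI)\bV\bM\T\bv+O(1)\ge0.
\]
Let $\tau\to\infty$. The first inequality gives $\bV'\preceq\bV$. The second gives $\bV'\bV^{-1}\bV'\succeq\bV'$, that is, $\bV'\succeq\bV$. So $\bV'=\bV$ in every network, and \eqref{eq:R} gives $p(\bG)=\zero$. Hence $p=0$ and $\bth'=\bth$. \qed

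\subsection{Proof of Proposition~\ref{prop:gmm}}
At the truth, $\boldsymbol\eta_s=\be_s-a(\bG_s)\bu_s$. It has conditional mean zero, and $\E[\boldsymbol\eta_s\bnx_s\T a(\bG_s)\T\mid\bG_s]=-a(\bG_s)\bSig_sa(\bG_s)\T$ is symmetric. This proves \eqref{eq:gmm}.

The stacked moment function is a polynomial in the parameters with square-integrable coefficients. For such a function, i.i.d.\ data, and a compact parameter set, GMM is consistent if the population moment has a unique zero. It is asymptotically normal if that zero is also interior and the Jacobian there has full column rank \citep[Theorems~2.6 and 3.4]{NM}.

A zero $\bth'$ satisfies \eqref{eq:mean} and, since $a'(\bG)\bC a'(\bG)\T$ is symmetric, also \eqref{eq:sym}. These give \eqref{eq:M} and $\cS(P,Q)=\zero$, so $\bth'=\bth$ as in the proof of Theorem~\ref{thm:one}. Now take a direction in the kernel of the Jacobian at $\bth$, and let $\dot p$ be the derivative of $p$ in that direction. The conditional mean of $\boldsymbol\eta_s$ and its derivative both vanish, so the derivatives of \eqref{eq:M} and of the skew-symmetric part of \eqref{eq:sym} vanish. Since $P=Q=ab$ at $\bth$, this gives $\dot p(\bG_d)\bm_d=\zero$ and $\cS(\dot p,ab)=\zero$. As $r_1=3$, $\dot p$ is a multiple of $ab$. As $\bm_d\ne\zero$, that multiple is zero. By Lemma~\ref{lem:poly}(ii) and \eqref{eq:mean}, the direction is zero. \qed

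\section{Additional results}\label{app:singular}
This appendix completes the characterization when Assumption~\ref{a:nonsing} fails. There are no twins in this case. Recall that $a=\gamma+\delta t$ and $b=1-\beta t$.

\begin{proposition}
Suppose that Assumption~\ref{a:mean} holds and that $a(\bG)$ is singular.
\begin{enumerate}
\item[(i)] With $\bSig$ unrestricted, $\bth$ is identified if and only if $\bmu$ is not constant and $a(\bH)\bK a(\bH)\T\ne\zero$.
\item[(ii)] Under Assumption~\ref{a:white}, $\bth$ is identified if and only if $\bI,\bG,\bG^2$ are linearly independent and, in addition, either $\bmu$ is not constant or no $\ell\in\cP_1$ satisfies
\begin{equation}\label{eq:ell}
a(\bG)b(\bG)=a(\bG)\ell(\bG)\bV.
\end{equation}
\end{enumerate}
In both cases, $\bth$ is not locally identified when the condition fails.
\end{proposition}

\begin{proof}
Let $\bth'\in\Theta_I$. Since $\bV$ and $\bV'$ are nonsingular, $a(\bG)$ and $a'(\bG)$ both have the same range as $\bR$. Singularity of $a(\bG)$ implies $\delta\ne0$. A left null vector of $a(\bG)$ is a left eigenvector of $\bG$ for the eigenvalue $-\gamma/\delta$, and it also annihilates $a'(\bG)$. So $a'(-\gamma/\delta)=0$, and $a'=\kappa a$ with $\kappa\ne0$.

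(i) We have $\cS(ab',\kappa ab)=\kappa(\beta-\beta')\,a(\bH)\bK a(\bH)\T$. Under the stated condition, Lemma~\ref{lem:S}(i) gives $\beta'=\beta$, and \eqref{eq:M} then gives $\kappa=1$.

If $\bmu$ is constant, then $\beta'=\beta$, $a'=\kappa a$, and $\bV'=\bV/\kappa$ solve \eqref{eq:M} and \eqref{eq:R} for every $\kappa$ near $1$. Suppose instead that $\bmu$ is not constant and that $a(\bH)\bK a(\bH)\T=\zero$. Then $\cS(ab',ab)=\zero$ for every $\beta'$. The lower block gives a unique $\kappa$ for which $a'=\kappa a$ satisfies \eqref{eq:M}, and $\kappa\to1$ as $\beta'\to\beta$. Put $\bE:=[\kappa^{-1}b'(\bG)b(\bG)^{-1}-\bI]\bV$. The upper block shows that $a(\bG)\bE a(\bG)\T$ is symmetric. So is $\bPi\bE\bPi$, where $\bPi$ is the orthogonal projection on the row space of $a(\bG)$. The matrix
\[
\bV':=\bV+\bPi\bE+\bE\T\bPi-\bPi\bE\bPi
\]
is therefore symmetric and block-diagonal, and $a(\bG)\bV'=a(\bG)(\bV+\bE)$. This is \eqref{eq:R}. Since $\bV'\to\bV$ as $\beta'\to\beta$, local identification fails.

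(ii) The proof of Theorem~\ref{thm:two} covers dependent $\bI,\bG,\bG^2$. Let them be independent, and let $\bth'\in\Theta_I$ differ from $\bth$. Then \eqref{eq:white} holds with $\Delta\ne0$, so $\ell:=(b'-\kappa b)/(\kappa\Delta)$ satisfies \eqref{eq:ell}. By \eqref{eq:ell}, $\ell(\bG)$ maps the range $\mathcal U$ of $a(\bG)$ onto itself, and is therefore injective on $\mathcal U$. By \eqref{eq:M}, $\ell(\bG)a(\bG)\bm=c\one$ for some $c$. If $c=0$, then $a(\bG)\bm=\zero$. If $c\ne0$, then $\one\in\mathcal U$, so $\ell(1)\ne0$ and $a(\bG)\bm=(c/\ell(1))\one$. In either case $\bmu$ is constant.

Conversely, let $\bmu$ be constant and let $\ell$ satisfy \eqref{eq:ell}. Then $\ell\ne0$, because $\bG$ is not a multiple of $\bI$ and so $a(\bG)\ne\zero$. For small $\Delta\ne0$, put $\kappa=1/(1+\Delta\ell(0))$, $b'=\kappa(b+\Delta\ell)$, and $a'=\kappa a$. Then $p=\kappa\Delta a\ell\ne0$, and \eqref{eq:M} and \eqref{eq:white} hold. These alternatives tend to $\bth$ as $\Delta\to0$.
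\end{proof}

\end{document}
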